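\documentclass{amsart}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\reals}{{\bf R}}
\newcommand{\ints}{{\bf Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Nodal sets on $S^2$ with many empty ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58J50 Secondary: 14P25, 33C55}

\begin{abstract}
We show that an antipodally symmetric system of $m$ disjoint closed
curves on $S^2$, all but $k$ of which are empty ovals, is
topologically the nodal set of a spherical harmonic of degree
$O(k+m^{2/3})$. The previous bound was $m$. We deduce that the
logarithm of the number of topological types of nodal sets of degree
at most $n$ has order $n\log n$.
\end{abstract}

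\maketitle

\section{Prescribing the nodal set}

An \emph{eigenfunction of degree $n$} is the restriction to the unit
sphere of a real homogeneous harmonic polynomial of degree $n$. Its
nodal set is \emph{non-singular} if zero is a regular value. For
$n\geq1$ such a set is a \emph{configuration}: a non-empty finite union
of disjoint smooth simple closed curves, invariant under the antipodal
map. At most one component is mapped to itself. The others are called
\emph{ovals}, and an oval is \emph{empty} if it bounds a disc which
contains no other component. Two configurations are \emph{equivalent}
if a homeomorphism of the sphere takes one onto the other. We write
$\deg E$ for the least degree of an eigenfunction whose nodal set is
equivalent to $E$.

Let $E$ have $m$ components. Courant's theorem \cite{CH} gives
$\deg E\geq\sqrt m$. Stern (see \cite{BH}) and Lewy \cite{Lewy} found
nodal sets with one or two components in every degree. Eremenko,
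Jakobson and Nadirashvili \cite[Theorem 1.1]{EJN} proved that $E$
occurs in every degree $n\geq m$ of the same parity as $m$, so that
$\deg E\leq m$. We know of no later improvement of this bound. There are
particular eigenfunctions with about $n^2/4$ ovals
\cite[Theorem 2.1]{EJN}. Random eigenfunctions have of the order of
$n^2$ ovals \cite{NS}, and every fixed arrangement of ovals appears
among them \cite{SW}, but these results do not let one prescribe the
whole nodal set. For the problem in which the metric may also be
changed, see \cite{Krauz}.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If a
configuration $E$ has $m$ components, and all but $k$ of them are empty
ovals, then
$$\deg E\leq C\,(k+m^{2/3}).$$
\end{theorem}

So in degree at most $n$ one can prescribe $cn$ curves arbitrarily, and
then distribute up to $cn^{3/2}$ empty ovals among their domains in any
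symmetric way. In particular $\deg E=o(m)$ whenever $k=o(m)$.

The bound has the best possible order for all $k\geq m^{2/3}$. Indeed,
take $k$ parallels and put the empty ovals in the two polar caps. In
any equivalent nodal set, a great circle through the two corresponding
domains contains at least $2k$ zeros, so the degree is at least $k$. In
Section \ref{sec:types} we use Theorem \ref{main} to find the order of
growth of the logarithm of the number of topological types.

\begin{remark}
For $k<m^{2/3}$ the best conceivable bound is $C(k+\sqrt m)$. We have
neither proved nor disproved it. Also, unlike \cite{EJN}, we do not
realize $E$ in every large degree of the right parity. Our degrees have
the form $3\Lambda Q^2$ or $3\Lambda Q^2+1$, with $\Lambda$ fixed.
\end{remark}

Theorem \ref{main} will follow from the existence of eigenfunctions in
which many domains can be filled with ovals independently. Let $z$ be
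the projection to the equatorial plane. We call an eigenfunction $u$
\emph{admissible} if it has no critical zeros except the poles, and
$u=c\,\Im z^M+O(|z|^{M+1})$ near the north pole for some $M\geq 2$ and
$c>0$. Remove two small polar caps and identify antipodal points. This
gives a M\"obius band $\cB$, in which the nodal set consists of arcs
and closed curves.

The arcs cut $\cB$ into \emph{faces}. Let $\Gamma$ be the dual graph,
whose vertices are the faces and whose edges are the arcs. Suppose that
$N\geq3$ of the arcs come from arcs joining the two caps. Their edges
form a cycle of length $N$. Every other arc cuts off a disc, so
$\Gamma$ is this cycle with trees attached. Number the vertices of the
cycle consecutively by $\ints/N$. A vertex at distance $r$ from the
cycle, in a tree attached at $a$, receives the \emph{label}
$a+r\in\ints/N$. The ends of every edge have consecutive labels.

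\begin{theorem}\label{adjust}
There are $c>0$, an infinite sequence of even degrees and an infinite
sequence of odd degrees, each with bounded ratios of consecutive terms,
such that the following holds. For each of these degrees $n$ there are
a labelled graph $\Gamma$ as above and a set $\cS$ of at least $cn$
edges, all of whose endpoints have different labels. Given integers
$0\leq d_v\leq c\sqrt n$ for these endpoints $v$, and $d_v=0$ for the
other vertices, there is an admissible eigenfunction of degree $n$ with
dual graph $\Gamma$ whose closed nodal curves in $\cB$ are empty ovals,
exactly $d_v$ of them in the face $v$.
\end{theorem}

This is proved in Section \ref{sec:adjust}. The caps are filled by the
method of \cite[Lemma 1.8]{EJN}. A \emph{chord diagram} is a system of
disjoint simple arcs in a disc with ends on its boundary. By
\cite[Theorem 1.3]{EJN}, every diagram with $M$ chords is equivalent to
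the zero set of a harmonic polynomial of degree $M$ in the plane.

\begin{lemma}\label{pole}
Let $u$ be admissible. Replace its nodal set in the northern cap by any
chord diagram with the same $2M$ endpoints, and in the southern cap by
the antipodal image of this diagram. The result is equivalent to the
non-singular nodal set of an eigenfunction of the same degree.
\end{lemma}

\begin{proof}
After a rotation, a reflection and a multiplication by a real constant,
we may assume that the diagram is realized, with the required pairing
of the ends, by $\Im\,(z^M+\sum_{\mu<M}a_\mu z^\mu)$. For each $\mu<M$
there are eigenfunctions $L_\mu(|z|)\,\Im(az^\mu)$ of the same degree
as $u$, with $L_\mu(0)=1$. Put
$$u_\tau=u+c\sum_{\mu<M}\tau^{M-\mu}L_\mu(|z|)\,\Im(a_\mu z^\mu).$$
As $\tau\to0$, the function $\tau^{-M}u_\tau(\tau z)/c$ tends to our
polynomial in $C^1$ on each disc $|z|\leq B$. In the part of the cap
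where $|z|\geq B\tau$, the added sum and its angular derivative are
$O(|z|^M/B)$. So for large $B$ the function $u_\tau$ has exactly $2M$
zeros, all simple, on each circle $|z|=\mathrm{const}$ there. Outside
the caps $u_\tau\to u$ in $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Project $E$ to the projective plane and erase its empty ovals, keeping
one if $E$ has no other components. Call the rest $E'$. As in
\cite{EJN}, there is a one-sided simple closed curve $\gamma$ which
crosses each oval of $E'$ twice and the one-sided component, if there
is one, once. (Arrange the ovals as round circles centred on a line.)
The number $k'$ of crossings is at most $k+2$ and has the parity of
$m$. Choose a degree $n\equiv m\pmod 2$ from Theorem \ref{adjust} so
that
$$cn\geq m/L+2k',\qquad L=[c\sqrt n],\qquad n\leq C(k+m^{2/3}).$$
We have $N\equiv n\pmod2$, because the cycle of $\Gamma$ lifts to a
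path between antipodal points along which the eigenfunction changes
sign $N$ times.

Let $\cB_N$ be the quotient of $\reals\times(-1,1)$ by
$(x,y)\mapsto(x+N,-y)$. The $N$ \emph{fibres} $x\in\frac12+\ints$ cut
it into rectangles numbered by $\ints/N$. For each edge of $\cS$, mark
the fibre between the two rectangles whose numbers are the labels of
its ends.

Assign each domain of $E'$ to a crossing on its boundary. Let $m_r$ be
the number of ovals erased from the domains assigned to the $r$-th
crossing. Divide the fibres into $k'$ consecutive blocks of odd length,
the $r$-th of which contains at least $m_r/L$ marked fibres. This can
be done one block at a time, using at most $m_r/L+2$ marked fibres for
each. The last block takes all the remaining fibres, and its length is
odd because $N\equiv k'$.

Replace the $r$-th crossing of $\gamma$ by a zigzag which crosses the
same curve once for each fibre of the $r$-th block. A thin
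neighbourhood of the new curve can be identified with $\cB_N$ so that
$E'$ meets it in the fibres. The two rectangles next to a marked fibre
of the $r$-th block lie in the two domains next to the $r$-th crossing.
Hence we can choose $d_v\leq L$ so that, for each domain of $E'$, the
sum of $d_v$ over the vertices whose rectangles lie in it is the number
of ovals erased from it. Let $u$ be given by Theorem \ref{adjust}.

The band $\cB$ is a regular neighbourhood of $\Gamma$, and we now draw
$\Gamma$ in $\cB_N$, respecting the cyclic orders at the vertices. The
cycle runs along $y=0$ with its vertices at the integers. The branches
attached at $a$ on the upper (lower) side are drawn close to a ray from
$(a,0)$ of a fixed small positive (negative) slope, with the vertices
at distance $r$ on the line $x=a+r$. These rays do not meet, and each
edge crosses exactly one fibre. This embeds $\cB$ in $\cB_N$, and so in
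the projective plane. The curve $E'$ meets $\cB$ exactly in the nodal
arcs of $u$, and each face lies in the rectangle given by its label.

The complement of $\cB$ is a disc. Every component of $E'$ meets $\cB$,
so the part of $E'$ in this disc is a chord diagram. Insert this
diagram by Lemma \ref{pole}. The new nodal set projects to $E'$
together with the right number of empty ovals in each domain. It is
therefore equivalent to $E$.
\end{proof}

\section{Number of topological types}\label{sec:types}

Let $T(n)$ be the number of classes of configurations with
$\deg E\leq n$. The theorem of \cite{EJN} gives $\log T(n)\geq cn$. For
arbitrary real plane curves of degree $n$, Orevkov and Kharlamov
\cite{OK} showed that the corresponding logarithm has order $n^2$. The
order for eigenfunctions lies strictly between these two.

\begin{theorem}\label{count}
There is $c>0$ such that for all large $n$
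$$c\,n\log n\leq\log T(n)\leq(4+o(1))\,n\log n.$$
\end{theorem}

\begin{proof}
Take $2s$ parallels, symmetric about the equator. Put any number of
empty ovals between $0$ and $\sqrt s$ into each of the $s-1$ northern
annuli, and add their antipodal images. The adjacency tree of the
domains determines these numbers, so we get at least $s^{(s-1)/2}$
classes. Here $k\leq2s$ and $m\leq4s^{3/2}$, so all of them have degree
$O(s)$ by Theorem \ref{main}.

For the upper bound we use the discriminant, as in
\cite[Proposition 2]{OK}. It is a polynomial $\Delta$ of degree
$3(n-1)^2$ in the coefficients of a ternary form of degree $n$. The
$n$-th powers of isotropic linear forms are harmonic and have no common
zero in the complex projective plane. By Bertini's theorem, $\Delta$
does not vanish identically on the $(2n+1)$-dimensional space of
harmonic forms. Non-singular nodal sets are stable under perturbation,
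and their type is constant on each component of $\{\Delta\neq0\}$.
These components correspond to those of the hypersurface $y\Delta=1$ in
$\reals^{2n+2}$. A hypersurface of degree $d$ in $\reals^r$ has at most
$d(2d-1)^{r-1}$ components \cite{Milnor}. Summing over the degrees, we
get $T(n)\leq n(6n^2)^{2n+2}$.
\end{proof}

\begin{remark}
The number of classes with $m$ components grows exponentially with $m$.
By the upper bound, all but a vanishing proportion of them have
$\deg E\geq cm/\log m$. So a restriction such as the one on $k$ is
needed for any saving of a power of $m$.
\end{remark}

\section{Eigenfunctions with adjustable ovals}\label{sec:adjust}

We prove Theorem \ref{adjust} with $u=F+\epsilon G$. The singular
points of the nodal set of $F$, apart from the poles, will be
non-degenerate crossings, called \emph{nodes}. The nodal domains of $F$
are called \emph{cells}. Suppose that $G$ vanishes at no node, and that
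it vanishes at the poles to higher order than $F$. For small
$\epsilon>0$, the nodal domains of $u$ are then obtained by joining, at
each node, the two opposite cells on which $F$ has the sign of $G$ at
that node. This is the method of Stern and Lewy, also used in
\cite[Section 2]{EJN}.

The main term of $G$ will join the cells into long strips, and leave
undecided the nodes on about $\sqrt n$ meridians. On these meridians we
place about $n$ sign changes. Each can be moved independently across
about $\sqrt n$ nodes, and each step creates one empty oval.

Fix a small $\delta>0$, then a large integer $K$, and then a large
integer $\Lambda$. Let $e\in\{0,1\}$, let $q\to\infty$ through the
integers with $q+e$ odd, and put
$$Q=2q,\qquad D=\Lambda Q,\qquad M=QD,\qquad n=3M+e.$$
These are the degrees of Theorem \ref{adjust}. Below, $c$, $C$ and the
constants implied by $O$ and $\asymp$ are absolute. The symbol $o(1)$
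refers to $q\to\infty$, and \emph{negligible} means decaying faster
than every power of $n$.

\medskip
\emph{Step 1. Legendre functions.}
Let $\theta,\phi$ be spherical coordinates and $t=\log\tan(\theta/2)$.
The northern hemisphere is $t<0$. Put
$p_\mu(t)=\sin^\mu\theta\,P_n^{(\mu)}(\cos\theta)$, where $P_n$ is the
Legendre polynomial. The eigenfunction $p_\mu(t)\sin(\mu\phi+\psi)$ is
a \emph{mode of order $\mu$}. It vanishes to order $\mu$ at the poles.
The function $p_\mu$ is positive near $-\infty$, has the parity of
$n-\mu$, and satisfies
$$p_\mu''=(\mu^2-V)p_\mu,\qquad V=n(n+1)/\cosh^2t.$$
Define $t_-<t_+<0$ by $V(t_-)=M^2$ and $V(t_+)=2M^2$. Write $x=t-t_-$
and $y_\mu=p_\mu'/p_\mu$.

\begin{lemma}\label{evan}
For $2M\leq\mu\leq n$ and $t\leq t_+$ we have $p_\mu>0$ and
$$0\leq y_\mu-\sqrt{\mu^2-V}\leq1.$$
In particular $y_\mu\geq M$. A non-trivial combination of $r$ of these
functions has at most $r-1$ zeros on $(-\infty,t_+]$, counted with
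multiplicity.
\end{lemma}

\begin{proof}
The equation gives $p_\mu,p_\mu'>0$. Put $\kappa=\sqrt{\mu^2-V}$, so
that $0\leq-\kappa'\leq\kappa$. The difference $d=y_\mu-\kappa$
vanishes at $-\infty$ and satisfies $d'=-(y_\mu+\kappa)d-\kappa'$.
Hence $0\leq d\leq1$.

The last assertion follows by Sturm's induction. Suppose that
$w=\sum c_ap_{\mu_a}$ has $r$ zeros. Then
$W=p_{\mu_1}^2(w/p_{\mu_1})'$ has $r-1$ zeros and vanishes at
$-\infty$. So
$W'/p_{\mu_1}=\sum_{a\geq2}c_a(\mu_a^2-\mu_1^2)p_{\mu_a}$ has $r-1$
zeros. By induction $c_a=0$ for $a\geq2$, and then $c_1=0$.
\end{proof}

For $t_-<t\leq0$ put $\omega=\sqrt{V-M^2}\asymp n\sqrt x$ and write
$$p_M=(A/\omega)\sin\vartheta,\qquad p_M'=A\cos\vartheta,
\qquad A>0,\quad\vartheta(t_-+0)=0.$$
Then
\begin{equation}\label{pruefer}
\vartheta'=\omega+\frac{\omega'}{2\omega}\sin2\vartheta,\qquad
\frac{A'}{A}=\frac{\omega'}{\omega}\sin^2\vartheta,\qquad
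0\leq\frac{\omega'}{\omega}\leq\frac Cx.
\end{equation}
So $A$ increases and $A/\omega$ decreases. The zeros $z_1<z_2<\dots$ of
$p_M$ are given by $\vartheta(z_i)=\pi i$. Since $p_M$ and $p_M'$ are
positive at $t_-$, Sturm comparison gives $z_1-t_-\geq cn^{-2/3}$.

On the interval $n^{-2/5}\leq x\leq2\delta$ define $\tilde\omega$,
$\tilde A$, $\tilde\vartheta$ in the same way for $p_{M+Q}$. There
$\tilde\omega\sim\omega$. By \eqref{pruefer}, the derivative of
$\vartheta+(\omega'/4\omega^2)\cos2\vartheta$ is
$\omega+O(n^{-1}x^{-5/2})$, and similarly for $\tilde\vartheta$. Hence
there are primitives $\Phi$ of $\omega$ and $\Psi$ of
$\omega-\tilde\omega$ such that
\begin{equation}\label{wkb}
\vartheta=\Phi+O(n^{-1}x^{-3/2}),\qquad
\vartheta-\tilde\vartheta=\Psi+O(n^{-1}x^{-3/2}).
\end{equation}
The ratio $\ell=\Phi'/\Psi'$ equals $w+\sqrt{w^2-w}$, where
$w=\omega^2/(2MQ+Q^2)\to\infty$. Therefore
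\begin{equation}\label{ell}
\ell\asymp Dx,\qquad\ell'\asymp D,\qquad\Psi'\asymp Q/\sqrt x.
\end{equation}
We choose an even $f$ with $z_f-t_-=\delta+o(1)$ and
$\Psi(z_f)\equiv-\pi/2+o(1)\pmod{2\pi}$.

\medskip
\emph{Step 2. The function $F$.}
Put $R=p_M/p_{3M}$. For $t>t_-$ we have $R=U\sin\vartheta$, where
$U=A/(\omega p_{3M})$, and $(\log U)'\leq-M$ on $(t_-,t_+]$. Since
$p_{3M}$ is a multiple of $\sin^{3M}\theta\cos^e\theta$, the function
$R$ is even and analytic on the whole line. It satisfies
\begin{equation}\label{damped}
R''+2y_{3M}R'+8M^2R=0.
\end{equation}
So for $t\leq t_+$ the quantity $R'^2+8M^2R^2$ decreases, and $RR''<0$
at every critical point. It follows that $R$ decreases from $+\infty$
to $0$ on $(-\infty,z_1]$, that it has one critical point between
consecutive zeros, and that the moduli of the critical values decrease.
Those which precede $z_f$ are at least $U(z_f)$.

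On the other hand, $|R|<U(z_f)/1000$ on $[z_f,0]$. Indeed, for
$x\leq2\delta$ and $s=t-z_f\geq0$ we have
$|R|/U(z_f)\leq Cn\sqrt\delta\,se^{-Ms}\leq C\sqrt\delta$. For larger
$x$ this ratio is negligible, by the growth of $\sin^{3M}\theta$ and
the bound $|p_M|\leq A(0)|t|^e$, in which $A(0)\leq nA(z_f)/\omega(z_f)$
up to an absolute factor.

Take $\eta$ between $U(z_f)/1000$ and $U(z_f)/500$, and put
$$F=p_M\sin M\phi+\eta\,p_{3M}\sin3M\phi
=p_{3M}\sin M\phi\,\bigl(R+\eta(1+2\cos2M\phi)\bigr).$$
The equation $R=-3\eta$ has exactly $f$ negative solutions
$t_1<\dots<t_f$, two in each interval $(z_i,z_{i+1})$ with $i<f$ odd.
We have $|\sin\vartheta(t_i)|=3\eta/U(t_i)\leq0.006$. By
\eqref{pruefer},
\begin{equation}\label{gap}
t_{i+1}-t_i\geq c/(n\sqrt\delta).
\end{equation}
As $\delta$ is small, the decay of $U$ now gives
\begin{equation}\label{close}
|\vartheta(t_i)-\pi i|\leq2^{i-f}/100.
\end{equation}

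The factorization of $F$ shows that its nodal set consists of
\begin{itemize}
\item[i)] the $2M$ meridians $\phi_j=\pi j/M$, which divide the sphere
into \emph{wedges};
\item[ii)] $f-1$ closed curves around the north pole, the $i$-th of
which crosses every meridian at $t=t_i$, and their mirror images in the
equator;
\item[iii)] two arcs from $(t_f,\phi_j)$ to $(-t_f,\phi_j)$ for each
$j$, one on each side of the meridian;
\item[iv)] the equator, if $e=1$.
\end{itemize}
Since $-3\eta$ and $\eta$ are not critical values of $R$, all crossings
other than the poles are non-degenerate. The nodes $(\pm t_f,\phi_j)$
are called \emph{forks}. The cells between a meridian and the arcs iii)
are called \emph{ears}. The other northern cells form rows
$i=0,\dots,f-1$, with one cell in each wedge. The cell of row $i$
between $\phi_j$ and $\phi_{j+1}$ has sign $(-1)^{i+j}$. Row $0$
touches the pole. The cells of row $f-1$, called \emph{bottom cells},
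reach the equator between the ears.

\medskip
\emph{Step 3. The main term of $G$.}
Put $S=p_{M+Q}/p_{3M-Q}$ and
$$g=p_{M+Q}\sin(M+Q)\phi+S(t_f)\,p_{3M-Q}\sin(3M-Q)\phi.$$
On the meridians we have
\begin{equation}\label{g}
g(t,\phi_j)=(-1)^j\sin(Q\phi_j)\,p_{3M-Q}(t)\,\bigl(S(t)-S(t_f)\bigr).
\end{equation}
So $g$ vanishes at the forks and on the $2Q$ \emph{special} meridians
$\phi\in\pi\ints/Q$. If $e=1$, it also vanishes on the equator. For
$1\leq i<f$ put
$$\sigma_i=(-1)^{i+1}\sign\bigl(S(t_i)-S(t_f)\bigr).$$
We have $S=\tilde U\sin\tilde\vartheta$ with $(\log\tilde U)'\leq-M$.
Thus \eqref{wkb}, \eqref{gap} and \eqref{close} give, for
$x=t_i-t_-\geq n^{-2/5}$,
\begin{equation}\label{sigma}
\sigma_i=\sign\bigl(\sin\Psi(t_i)+O(n^{-1}x^{-3/2})+\epsilon_i\bigr),
\qquad|\epsilon_i|\leq2^{i-f}/10.
\end{equation}

We can choose $\eta$ so that no $\sigma_i$ is zero. For $i=f-1$ this
follows from \eqref{sigma}. For $i\leq f-2$ it suffices to show that
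the analytic function $S(t_i(\eta))-S(t_f(\eta))$ is not identically
zero. Increase $\eta$ until $t_f(\eta)$ reaches the critical point
$t_*$ of $R$ in $(z_{f-1},z_f)$. Then $|dt_f/d\eta|\to\infty$, while
$t_i(\eta)$ stays analytic. So it is enough to check that
$S'(t_*)\neq0$. At $t_*$ we have $\omega\cot\vartheta=y_{3M}\geq M$,
whence $|\tan\vartheta|\leq C\sqrt\delta$. By the choice of $f$ this
gives $|\cot\tilde\vartheta|\leq C\sqrt\delta$. Hence
$y_{M+Q}=\tilde\omega\cot\tilde\vartheta<M\leq y_{3M-Q}$ at $t_*$, as
required.

Consider the walk $X_0=0$, $X_i=\sigma_1+\dots+\sigma_i$. It consists
of monotone \emph{runs}, separated by \emph{peaks} and \emph{valleys}.

\begin{lemma}\label{walk}
The walk has $O(Q)$ runs, and $|X_i|\leq D/100$. There is a peak $i_0$
such that:
\begin{itemize}
\item[i)] it is followed by $b\asymp Q\sqrt\delta$ valleys
$i_1<\dots<i_b$ and $b$ peaks, and then by a final descent;
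\item[ii)] at $i_0$ and at every later peak, $X$ exceeds all its
previous values;
\item[iii)] each run after $i_0$ occupies a $t$-interval of length
$\asymp\sqrt\delta/Q$, in the region $x\asymp\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Only $O(n^{2/5})=o(Q)$ of the points $t_i$ have $x<n^{-2/5}$. Between
two consecutive later points $\Psi$ increases by $\asymp1/\ell$. The
$O$-term in \eqref{sigma} is $o(1/\ell)$, since
$\ell n^{-1}x^{-3/2}\asymp1/(Q\sqrt x)$. The term $\epsilon_i$ is
negligible except for the last $\log^2n$ indices, where
$\sin\Psi<-1/2$. So the runs correspond, up to $O(1)$ steps each, to
the intervals between consecutive points where $\Psi\in\pi\ints$. By
\eqref{ell} these intervals have length $\asymp\sqrt x/Q$. The last run
is about half of a descent.

A complete run has $\pi^{-1}\int\ell\,d\Psi+O(1)$ steps, the integral
being taken over its interval. By \eqref{ell} these integrals are
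$O(D\delta)$, and each exceeds the previous one by
$\asymp\ell'/\Psi'\asymp\Lambda\sqrt x$. Summing with alternating signs
gives $|X_i|\leq CD\delta+CQ\leq D/100$.

It also follows that each peak is higher than the previous one by at
least $c\Lambda\sqrt x-C$. So the total of all decreases, together with
the initial part of the walk, is $O(Q)$. The peaks in
$\delta/4\leq x\leq\delta/2$ gain at least $c\Lambda\delta Q$, and
later peaks keep increasing. As $\Lambda$ is large, we can take for
$i_0$ the first peak with $x\geq\delta/2$.
\end{proof}

\emph{Step 4. The special meridians.}
The special meridians $\alpha_l=2\pi l/Q$ are called \emph{active}, and
the others \emph{passive}.

There are $D$ odd multiples $\mu$ of $q$ between $2M$ and $3M$. For
these, $p_\mu\sin\mu\phi$ is odd in $t$ and vanishes on the active
meridians. On the passive meridian $\pi(2l+1)/Q$ it equals
$\pm(-1)^lp_\mu$, with a sign depending only on $\mu$. By Lemma
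\ref{evan}, a combination of $r+1$ of the functions $p_\mu$ can be made
to change sign at exactly $r$ prescribed points. Since $\sigma$ has
fewer than $D$ sign changes, some combination $g_*$ of these modes has
sign $(-1)^l\sigma_i$ at the $i$-th node of the $l$-th passive
meridian, for all $i<f$. Adding a small multiple of
$p_{3M-q}\sin(3M-q)\phi$, we may assume that $g_*$ is non-zero at all
forks which are not on active meridians.

It remains to treat the active meridians. Put
$$\chi_l=\sign\sin\bigl((1+e)\alpha_l+\pi/Q\bigr).$$
This sine has modulus at least $1/Q$.

\begin{lemma}\label{signs}
There is $c'>0$, depending only on $\delta,K,\Lambda$, with the
following property. Let integers $0\leq d_{a,l}\leq c'\sqrt n$ be given
for $1\leq a\leq b$ and $l\in\ints/Q$, and let $\psi\in\reals$. Then
there is a combination $h$ of modes of orders greater than $M$ such
that:
\begin{itemize}
\item[i)] for $i\leq i_0$, the sign of $h(t_i,\alpha_l)$ is
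$(-1)^{i+1}\chi_l$;
\item[ii)] for $i_0<i\leq f$ it is $(-1)^r\chi_l$, where $r$ is the
number of indices $a$ with $i_a+d_{a,l}<i$;
\item[iii)] if $e=1$, a positive multiple of $h$ differs negligibly
from $\cos(n\phi+\psi)$ on the equator.
\end{itemize}
Moreover, every run after $i_0$ has more than $c'\sqrt n$ steps.
\end{lemma}

\begin{proof}
We first construct eigenfunctions with prescribed values on the active
meridians at one latitude. Given real numbers $w_l$ with $|w_l|\leq4$,
put
$$T(\phi)=\sum_lw_l
\left(\frac{\sin(Q(\phi-\alpha_l)/2)}{Q\sin((\phi-\alpha_l)/2)}\right)^2
=\sum_{|r|<Q}c_re^{ir\phi}.$$
Then $T(\alpha_l)=w_l$ and $|T|\leq4$, since these Fej\'er kernels add
up to $1$. Let $\mu\in[2.3M,2.7M]$ be a multiple of $Q$, and let
$\tau\in[t_-,t_+]$. The \emph{packet} with base $\tau$, radial factor
$p_\mu$ and data $w_l$ is the eigenfunction
$$Y=p_\mu(t)\,\Re\sum_rc_r\rho_r(t)e^{i(\mu+r)\phi},\qquad
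\rho_r(t)=\frac{p_{\mu+r}(t)\,p_\mu(\tau)}{p_\mu(t)\,p_{\mu+r}(\tau)}.$$
We claim that $Y(t,\alpha_l)=p_\mu(t)(w_l+\xi_l(t))$, where
\begin{equation}\label{packet}
\xi_l(\tau)=0,\qquad|\xi_l'(t)|\leq CQe^{CQ|t-\tau|}
\quad\text{on }[t_-,t_+].
\end{equation}
Put $s=t-\tau$ and $\beta=\mu/\sqrt{\mu^2-V(\tau)}\in[1,2]$. Lemma
\ref{evan} and the inequality $Q^2\leq n$ give
$\rho_r'/\rho_r=\beta r+O(1+Q|s|)$. Hence
$\rho_r'=\beta re^{\beta rs}+O(e^{CQ|s|})$. Since $|c_r|\leq4$, the
error terms contribute $O(Qe^{CQ|s|})$ to $\xi_l'$. The main terms
contribute the real part of the derivative of $T(\alpha_l-i\beta s)$,
which obeys the same bound by Bernstein's inequality. This proves
\eqref{packet}.

Next we add up packets so that different ones dominate at different
latitudes, as the monomials do in Viro's patchworking \cite{Viro}. Let
$\tau_a$ be the midpoint of $[t_i,t_{i+1}]$ for $i=i_a$, and let
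$\tau_{a,l}$ be the midpoint for $i=i_a+d_{a,l}$. In this region the
points $t_i$ are $\asymp1/(n\sqrt\delta)$ apart. We choose $c'$ so that
$\tau_{a,l}-\tau_a\leq1/(5KQ)$. As $K$ is large, the last assertion of
the lemma holds.

Take multiples $\mu_1<\dots<\mu_{2b}$ of $Q$ in $[2.3M,2.7M]$ with
common difference $KQ$. They exist because $b=O(Q)$ and $\Lambda$ is
large compared with $K$. Choose positive multiples $Z_\nu$ of
$p_{\mu_\nu}$ so that $Z_{2a-1}=Z_{2a}$ at $\tau_a$, and
$Z_{2a}=Z_{2a+1}$ at $(\tau_a+\tau_{a+1})/2$. By Lemma \ref{evan},
\begin{equation}\label{ratio}
KQ/2\leq(\log(Z_{\nu+1}/Z_\nu))'\leq2KQ.
\end{equation}
For parameters $w_{a,l}\in[1/2,4]$, let $Y_{2a-1}$ and $Y_{2a}$ be the
packets with base $\tau_a$, radial factors $Z_{2a-1}$ and $Z_{2a}$, and
data $\chi_lw_{a,l}$ and $\chi_l$ respectively. Put
$$H=\sum_a(-1)^{a-1}(Y_{2a-1}-Y_{2a}),\qquad Z=\max_\nu Z_\nu.$$

Let $t\in[t_{i_0},t_f]$ and $Z(t)=Z_\nu(t)$. By \eqref{ratio} and Lemma
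\ref{walk}, for $\nu'\neq\nu$ we have
$Z_{\nu'}(t)\leq\exp(-cK\sqrt\delta\,(|\nu'-\nu|-1))Z(t)$. The base of
any $Y_{\nu'}$ is within $C\sqrt\delta\,(|\nu'-\nu|+1)/Q$ of $t$. So
for large $K$, \eqref{packet} gives
$$\chi_lH(t,\alpha_l)=\sum_a(-1)^{a-1}(w_{a,l}Z_{2a-1}-Z_{2a})
+O(\sqrt\delta\,Z).$$
Let $W_a$ be the interval $|t-\tau_a|\leq10/(KQ)$. Outside these
intervals the term containing $Z_\nu$ has modulus at least $Z/2$, and
the terms of the opposite sign add up to at most $Z/10$. Hence
$(-1)^{a-1}\chi_lH\geq Z/4$ between $W_{a-1}$ and $W_a$. The same holds
before $W_1$ with $a=1$, and after $W_b$ with $a=b+1$.

On $W_a$ put $\varrho=Z_{2a}/Z_{2a-1}\in[e^{-20},e^{20}]$ and write
$$(-1)^{a-1}\chi_lH(t,\alpha_l)/Z_{2a-1}=w_{a,l}-\varrho(t)+\zeta_{a,l}(t).$$
On $W_a$, the errors $\xi_l$ of $Y_{2a-1}$ and $Y_{2a}$ are $O(1/K)$
and their derivatives are $O(Q)$. The other packets are exponentially
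small in $K\sqrt\delta$ relative to $Z$. So
$|\zeta_{a,l}|+|\zeta_{a,l}'|/(KQ)$ tends to zero as $K\to\infty$,
uniformly in the other parameters with $\delta$ fixed. By \eqref{ratio}
the displayed function therefore has derivative at most $-cKQ$.

Since $1\leq\varrho(\tau_{a,l})\leq2$, the continuous map
$w_{a,l}\mapsto\varrho(\tau_{a,l})-\zeta_{a,l}(\tau_{a,l})$ takes the
cube $[1/2,4]^{bQ}$ into itself. We use a fixed point, which exists by
Brouwer's theorem. Then the zeros of $H(\cdot,\alpha_l)$ on
$[t_{i_0},t_f]$ are exactly the points $\tau_{a,l}$. So $H$ has the
signs required in ii), and $|H|\geq Z/n$ at those nodes. We also have
$|H(t,\alpha_l)|\leq CZ_1e^{CQ(\tau_1-t)}$ for $t_-\leq t\leq\tau_1$.

To obtain i) we add two modes,
$$h_0=c_0\,p_{M+1+e}\sin((M+1+e)\phi+\pi/Q),\qquad
h_1=Z_0\sin((2M+1+e)\phi+\pi/Q),$$
where $c_0>0$ and $Z_0$ is a positive multiple of $p_{2M+1+e}$. On an
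active meridian both angular factors equal the sine which defines
$\chi_l$. The recurrences
\begin{align*}
p_{M+1}&=M\cot\theta\,p_M-p_M'/\sin\theta,\\
p_{M+2}&=2(M+1)\cot\theta\,p_{M+1}-(n-M)(n+M+1)p_M
\end{align*}
and \eqref{close} give
$$p_{M+1+e}(t_i)=(-1)^{i+1}n^eA(t_i)\bigl(\beta_i+O(n2^{i-f})\bigr),
\qquad\beta_i\asymp1,\quad\beta_i>0.$$
On $[z_1,t_+]$ we have $(\log(A/Z_0))'\leq Cn^{2/3}-M\leq-M/2$. So by
\eqref{gap} the ratio $A/Z_0$ drops by a factor of at least
$e^{c/\sqrt\delta}$ from each $t_i$ to the next. Also $f-i_0$ is of
order $n$. Hence, given $Z_0$, we can choose $c_0$ so that on every
active meridian $|h_0|>2|h_1|$ at the nodes $i\leq i_0$, and
$|h_0|<|h_1|/2$ at the nodes $i>i_0$.

Normalize $Z_0$ by $Z_0=Z_1$ at the midpoint of $[t_{i_0+1},\tau_1]$.
As $(\log(Z_1/Z_0))'\geq M/4$, the ratio $H/Z_0$ is negligible on the
active meridians for $t_-\leq t\leq t_{i_0+1}$, and $Z_0/Z$ is
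negligible from $W_1$ on. At the nodes in between, $h_0+h_1$ and $H$
both have sign $\chi_l$. So $h_0+h_1+H$ satisfies i) and ii). For $e=0$
we take this sum as $h$.

For $e=1$ we add $c_1p_n\cos(n\phi+\psi)$, where
$c_1p_n(t_f)=e^{-\sqrt n}Z(t_f)$. Since $p_n/Z$ increases on
$[t_-,t_f]$, this does not affect i) and ii). On the equator
$h_0=h_1=0$. If $\mu$ is the order of a mode of $H$, then $p_\mu/p_n$
decreases by a factor $e^{-cn}$ from $t_f$ to $t_+$. It satisfies an
equation of the form \eqref{damped}, with coefficients $2y_n\geq0$ and
$n^2-\mu^2$ for $t\leq0$. So its modulus at $0$ is at most $C$ times
its value at $t_+$. The amplitudes of the modes of $H$ at $t_f$ add up
to $O(QZ(t_f))$. Hence $H$ is negligible on the equator compared with
$c_1p_n(0)$, which proves iii).
\end{proof}

We put $G=g+\epsilon_1g_*+\epsilon_1^2h$. Here $\epsilon_1>0$ is so
small that at each node $G$ has the sign of the first non-zero one of
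$g$, $g_*$, $h$. Then we take $u=F+\epsilon G$ with $\epsilon$ small.
All modes of $G$ have order greater than $M$.

\medskip
\emph{Step 5. Crossing the equator.}
The special meridians divide the sphere into \emph{sectors} of $D$
wedges each. If $e=1$, we choose $\psi$ so that $\cos(\phi+\psi)$
vanishes at the centres of two opposite wedges, one of which lies in
the middle of a sector in $\pi/2<\phi<\pi$. We call these two wedges
\emph{exceptional}.

The signs of $G$ at the two forks of any meridian are opposite. Off the
active meridians this holds because $g_*$ is odd in $t$. On the active
meridians it holds because $h$ has parity $(-1)^e$ under the antipodal
map, while $\chi_{l+q}=(-1)^{1+e}\chi_l$. For the same reasons, on
every special meridian, the signs at the nodes of the final run are
opposite to the signs at their mirror images in the equator. On the
passive meridians this is true of all the nodes $i\leq f$.

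If $e=0$, each bottom cell continues across the equator. The two ears
of a meridian have opposite signs, so each is attached to a bottom cell
at exactly one fork.

If $e=1$, the nodes on the equator are negligibly close to the points
$\phi=\pi j/(3M)$, where $\cos(n\phi+\psi)=(-1)^j\cos(\phi+\psi)$. So
$G$ is non-zero at these nodes, and its signs alternate at the three
nodes nearest to any meridian. Let $B_1,E_1,E_2,B_2$ be the northern
bottom cells and ears around this meridian, in order, and denote their
mirror images by primes. Up to reflection in the meridian, the three
nodes make the joins
$$B_1\sim E_1',\qquad E_1\sim E_2',\qquad E_2\sim B_2'.$$
The forks make either the joins $B_1\sim E_2$, $B_1'\sim E_2'$, or the
joins $B_2\sim E_1$, $B_2'\sim E_1'$. In both cases $B_1$ becomes
connected to $B_2'$, all four ears are attached to bottom cells, and no
other bottom cells become connected. The direction of this shift is the
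same for all meridians between the two exceptional wedges.

So in both cases $G$ is non-zero at every node, and $u$ is admissible.
The ears can be ignored. Outside the exceptional wedges, each bottom
cell is joined to exactly one bottom cell of the other hemisphere, in
the same wedge or in an adjacent one.

\medskip
\emph{Step 6. The nodal domains.}
In each sector, number the wedges $j=0,\dots,D-1$ starting from the
active side. By \eqref{g}, the nodes inside the sector join the
northern cell $(i-1,j)$ to the cell $(i,j-\sigma_i)$, whenever both
belong to the sector. So the cells form \emph{strips}, which are chains
with at most one cell in each row, and the \emph{level} $j+X_i$ is
constant on each strip. (A similar description by a walk is used for
corner percolation in \cite{Pete}.) A strip which touches no special
meridian runs from the pole to the bottom row.

Fix an active meridian. The strips which touch it have levels
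$v\leq\max X$, and each occupies a maximal interval of rows on which
$X_i\leq v$. Together with its mirror image in the meridian, which has
the opposite sign, such a strip forms a \emph{pair}. If $v<\max X$, the
\emph{parent} of the pair is the pair of level $v+1$ whose interval
contains its interval. Each node $i<f$ on the meridian lies at an end
of the interval of exactly one pair. It joins one member of this pair
to one member of the parent, namely those which have the sign of $G$ at
the node.

We call a pair \emph{polar} if its interval contains row $0$. A
non-polar pair is \emph{open} if its interval contains the bottom row,
and \emph{closed} otherwise. A closed pair has two end nodes, one on a
descent and one on an ascent, and their indices differ by an odd
number. If $G$ has opposite signs at them, each member is attached once
to the parent. The same description holds at a passive meridian, with
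$-X$ in place of $X$.

On a passive meridian the signs are $\pm\sigma_i$. So every closed pair
has opposite signs at its ends, and the end nodes of the open pairs all
have one sign.

On the active meridian $\alpha_l$ put $s_a=(-1)^{a-1}\chi_l$. By Lemma
\ref{walk} ii), a non-polar pair which begins at a node $i\leq i_0$
also ends at such a node. Its ends have opposite signs by Lemma
\ref{signs} i). Every other closed pair has ends $i_a-r+1$ and $i_a+r$,
for some $a$ and some $r\geq1$. By Lemma \ref{signs} ii), the signs at
these ends are opposite if $r>d_{a,l}$, and both equal $s_a$ if
$r\leq d_{a,l}$. In the latter case the member of sign $s_a$ is
attached to the parent. The other member is attached to nothing, so it
is a nodal domain of $u$, and it is a disc. We call these domains
\emph{leaves}. The open pairs begin on the final descent, where the
sign is $s_{b+1}$.

On any special meridian, let $s$ be the common sign at the ends of the
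open pairs. Their members of sign $s$ are connected, through successive
parents, to a polar strip. So a bottom cell can fail to be connected to
the north pole within its hemisphere only if it lies within $D/50$
wedges of a special meridian and has the corresponding sign $-s$. On
the southern half of the same meridian $s$ is replaced by $-s$. By Step
5, such a cell is joined to a bottom cell of the other hemisphere which
is connected to the south pole.

We conclude that every nodal domain of $u$ reaches a pole, except the
leaves and their antipodal images. In a sector contained in
$0\leq\phi\leq\pi/2$, each strip of level between $D/4$ and $3D/4$
continues to the south pole by Step 5, and its domain contains no other
northern strip. So a closed nodal curve which avoids the poles cannot
separate them. It bounds a disc free of poles, and the nodal domain
adjacent to it in this disc is a leaf or the image of a leaf. Thus the
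closed nodal curves in $\cB$ are exactly the boundaries of the leaves.

\medskip
\emph{Step 7. The dual graph.}
The graph $\Gamma$ is determined by knowing which cells at the poles
lie in the same nodal domain. By Step 6 this does not depend on the
numbers $d_{a,l}$. Each sector in $0\leq\phi\leq\pi/2$ supplies at
least $D/2-1$ consecutive vertices of the cycle, from the levels
between $D/4$ and $3D/4$.

Fix $l$ with $1\leq l\leq Q/4-1$. Let $\Pi_1<\dots<\Pi_{b+1}$ be the
heights of the peaks from $i_0$ on, so that $\Pi_a$ precedes the valley
$i_a$. A polar pair of level $v<\max X$ has one end node, the first one
at which $X$ reaches $v+1$. For $\Pi_{a-1}\leq v<\Pi_a$ this node has
sign $s_a$. Hence, for $3\leq a\leq b$, the members of sign $s_a$ of
the polar pairs with $\Pi_{a-1}\leq v\leq\Pi_a$ lie in one nodal domain
$\Omega_a$. This domain contains no other polar strip and no bottom
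cell. It is adjacent to $\Omega_{a+1}$ if $a<b$, through the pair of
level $\Pi_a$. The $d_{a,l}$ leaves of the $a$-th valley are adjacent
to their mirror images, which belong to $\Omega_a$. So their boundaries
are empty ovals in the face of $\Omega_a$.

The faces of $\Omega_3,\dots,\Omega_b$ form a simple path in $\Gamma$.
They do not reach the south pole, so this path lies in one of the
attached trees. It contains a subpath with at least $(b-2)/2$ vertices
along which the distance to the cycle is strictly monotone. Polar
strips of consecutive levels are adjacent, so this distance is at most
$D/4+1$. The tree is attached between the two groups of cycle vertices
supplied by the sectors next to $\alpha_l$. The points of attachment
for different $l$ are therefore at least $D-2$ apart along the cycle.
So all the vertices of all these subpaths have different labels.

Let $\cS$ consist of every second edge of each subpath. It has at least
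$cQb$ edges, which is a fixed positive multiple of $n$. The endpoint
$\Omega_a$ on the meridian $\alpha_l$ receives $d_{a,l}$ empty ovals,
and this can be any number from $0$ to $c'\sqrt n$. We set all the
remaining $d_{a,l}$ equal to zero. Theorem \ref{adjust} follows.\qed

\end{document}
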